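# A short proof that the Join Property does not imply pseudojump inversion for special $\Pi^0_1$ classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cintioli recently constructed a special $\Pi^0_1$ class of generalized low reals which has the Join Property on every nonempty basic open subclass but lacks the Pseudojump Inversion Property. We give a short, self-contained proof of this theorem and of his extension theorem. We take the usual tree construction of a $\Pi^0_1$ class of generalized low reals, and measure the level of a node in letters of a prefix code instead of in bits. Running this construction twice, with two different codes, proves the theorem.

## 1. Introduction

A $\Pi^0_1$ class in $2^\omega$ is *special* if it is nonempty and has no computable member. Put $\mathrm{GL}_1=\{X: X'\equiv_T X\oplus 0'\}$, and let $[\tau]$ be the set of reals extending the string $\tau$. Jananthan and Simpson [2] introduced two properties of a class $P\subseteq 2^\omega$.

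- $P$ has the *Join Property* if for every noncomputable $Z$ and every $A\ge_T Z\oplus 0'$ there is $B\in P$ with $A\equiv_T B'\equiv_T B\oplus 0'\equiv_T B\oplus Z$.
- $P$ has the *Pseudojump Inversion Property* if for every $e$ and every $A\ge_T 0'$ there is $B\in P$ with $A\equiv_T B\oplus W_e^B\equiv_T B\oplus 0'$.

Say that $P$ has the *local Join Property* if every nonempty class $P\cap[\tau]$ has the Join Property.

Jananthan and Simpson realized three of the four combinations of their two properties by special $\Pi^0_1$ classes. They asked whether such a class can have the first property without the second. Cintioli answered this with the following results [1, Theorems 1.2 and 1.3].

**Theorem 1.** *There is a special $\Pi^0_1$ class $P\subseteq\mathrm{GL}_1$ which has the local Join Property, and hence the Join Property, but not the Pseudojump Inversion Property.*

**Theorem 2.** *Every special $\Pi^0_1$ class $Q\subseteq\mathrm{GL}_1$ is contained in a special $\Pi^0_1$ class $P\subseteq\mathrm{GL}_1$ with the local Join Property.*

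**The previous proof.** The proof in [1] is the only earlier one I know. It rests on two different priority constructions. The first, quoted from [2, Theorem 6.2], supplies a special $\Pi^0_1$ class $Q\subseteq\mathrm{GL}_1$. The second places copies of $Q$ along an infinitely branching system of addresses. It maintains a table of current restrictions, an epoch for each address, and a permanent record of past actions. The argument occupies Sections 2–7 of [1].

**What is new.** We prove both theorems in full, using no result of [1] or [2] and nothing beyond the basic facts about the Turing jump. There are three simplifications.

1. *One construction replaces both priority arguments.* It takes a prefix code $E$ as a parameter. The code $\{0,1\}$ produces $Q$, and a code generating the complement of $Q$ produces $P$.
2. *The construction has one rule, a substitution, and never resets anything.* It presents $P$ as the image of all of $2^\omega$ under a $0'$-computable embedding. The verification of the tables, of the survival of the copies, of the parsing of paths and of the $0'$-decoder [1, Lemmas 4.1, 4.3, 5.1] is replaced by the one-line invariant (2) below and its immediate consequences.
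3. *Only the jump requirements are needed.* There are no separate noncomputability requirements and no coding locations.

**Credit.** Thinning a tree by moving its nodes is a standard technique; see [3]. For $E=\{0,1\}$ our construction is the familiar one for a perfect $\Pi^0_1$ class of generalized low reals; compare [4]. The choice of a point where $Z$ agrees with a c.e. set comes from the classical proof of the Posner–Robinson theorem [5], as presented in [2, §2]. We keep two ideas from [1]: using the exits from a tree for $Q$ as an infinite supply of choices, and letting $Z$ predict whether the chosen node acts.

## 2. The construction

Strings are binary, $\lambda$ is the empty string, $\preceq$ is the prefix relation, and juxtaposition is concatenation. Let $V_e$ be the set of strings $\sigma$ such that $\Phi_e^\sigma(e)$ halts within $|\sigma|$ steps, querying only bits of $\sigma$. These sets are uniformly computable and closed under extension, and $e\in X'$ if and only if some prefix of $X$ is in $V_e$.

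Fix a computable prefix-free set $E$ of at least two strings, and call its members *letters*. A *word* is a finite, possibly empty, concatenation of letters. An *infinite word* is an infinite concatenation of letters. Let $Q_E$ be the class of reals that do not begin with a letter. Since $E$ is prefix-free, letters can be split off from the left in only one way. Hence:

- If $\alpha$ is a word, then $\alpha\gamma$ is a word if and only if $\gamma$ is. In particular, if $\eta$ is a letter, no word lies strictly between $\alpha$ and $\alpha\eta$.
- Every real is either an infinite word or of the form $\alpha R$, where $\alpha$ is a word and $R\in Q_E$.

We define uniformly computable maps $f_s:2^{<\omega}\to2^{<\omega}$, starting with the identity $f_0$. Fix a computable list of all pairs of nonempty words in which each pair occurs infinitely often.

> **Stage $s$.** Let $(\alpha,\beta)$ be the $s$th pair, and let $\alpha$ have $e+1$ letters. If $f_s(\alpha)\notin V_e$ and $f_s(\alpha\beta)\in V_e$, then $\alpha$ *acts*: put
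> $$f_{s+1}(\alpha\gamma)=f_s(\alpha\beta\gamma)\quad\text{for every string }\gamma.$$
> All values not reassigned by this rule stay the same.

This is the whole construction.

**Convergence.** The value at $\sigma$ changes only when a prefix of $\sigma$, possibly $\sigma$ itself, acts. An action of $\alpha$ puts its value into $V_e$, and $\alpha$ cannot act while its value is there. Therefore:

$$\text{if no proper prefix of $\alpha$ acts from stage $s$ on, then $\alpha$ acts at most once from stage $s$ on.}\tag{1}$$

Call $\sigma$ *settled at $s$* if no prefix of $\sigma$ acts at any stage $\ge s$. By (1) and induction on length, every string is settled at some stage. So $f=\lim_s f_s$ exists and $f\le_T0'$. If $\sigma$ is settled at $s$, then $f(\sigma)=f_s(\sigma)$. Also $f(\lambda)=\lambda$, since $\lambda$ never acts.

**Lemma 3.** *Let $g$ be $f$ or any $f_s$. For every string $\sigma$ and bit $b$,*

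$$g(\sigma b)\succeq g(\sigma)\,b,\quad\text{with equality unless $\sigma b$ is a word.}\tag{2}$$

*Proof.* This is clear for $f_0$. Suppose that it holds for $f_s$, and that $\alpha$ acts at stage $s$ with the pair $(\alpha,\beta)$. If $\sigma b\not\succeq\alpha$, neither side changes. If $\sigma b=\alpha$, then $\sigma b$ is a word, the left side is extended, and the right side is unchanged. If $\sigma=\alpha\gamma$, the claim for $f_{s+1}$ at $\sigma$ is the claim for $f_s$ at $\alpha\beta\gamma$, because $\alpha\gamma b$ is a word if and only if $\alpha\beta\gamma b$ is. Finally, (2) passes to the limit. ∎

By (2), the formula $F(Y)=\bigcup_n f(Y{\upharpoonright}n)$ defines a continuous map $F:2^\omega\to2^\omega$, and $Y(n)$ is the bit of $F(Y)$ that follows $f(Y{\upharpoonright}n)$. So $F$ is injective, and

$$F(Y)\oplus0'\equiv_T Y\oplus 0'.\tag{3}$$

Define $P_E=F(2^\omega)$.

**Lemma 4.** *$P_E$ is a nonempty $\Pi^0_1$ class.*

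*Proof.* Let $T_s$ be the set of prefixes of values of $f_s$, and define $T$ likewise from $f$. The set $P_E$ is nonempty and compact, and $T$ is the set of prefixes of its members. So $P_E$ is the set of paths through $T$.

By (2), $\tau\in T_s$ if and only if $\tau\preceq f_s(\sigma)$ for one of the finitely many $\sigma$ of length $|\tau|$. The same holds for $T$ and $f$. Hence the $T_s$ are uniformly computable and converge pointwise to $T$. They decrease, since every value of $f_{s+1}$ is a value of $f_s$. Thus $P_E=\{X:\forall n\,\forall s\ (X{\upharpoonright}n\in T_s)\}$. ∎

## 3. The members of the class

**Lemma 5.** *We have $Q_E\subseteq P_E$. If every member of $Q_E$ is noncomputable and in $\mathrm{GL}_1$, then so is every member of $P_E$.*

*Proof.* Let $\alpha$ be a word and $R\in Q_E$. No prefix of $\alpha R$ longer than $\alpha$ is a word, so (2) gives
$$F(\alpha R)=f(\alpha)R\equiv_T R.$$
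Taking $\alpha=\lambda$ shows that $Q_E\subseteq P_E$. It remains to show that $F(Y)$ is noncomputable and in $\mathrm{GL}_1$ when $Y$ is an infinite word.

Given $e$, let $\alpha$ consist of the first $e+1$ letters of $Y$. We claim that

$$e\in F(Y)'\iff f(\alpha)\in V_e.\tag{4}$$

The implication from right to left is clear. If $e\in F(Y)'$, then $f(\alpha\beta)\in V_e$ for some nonempty word $\beta$. If also $f(\alpha)\notin V_e$, then $\alpha$ acts at every sufficiently late stage devoted to $(\alpha,\beta)$. This is impossible, since $\alpha$ is eventually settled.

By (4) and (3), $F(Y)'\le_T Y\oplus0'\equiv_T F(Y)\oplus0'$. So $F(Y)\in\mathrm{GL}_1$.

If $F(Y)$ were computable, there would be an $e$ such that, for all $X$, we have $e\in X'$ if and only if $X\ne F(Y)$. Take an infinite word $Y^*\ne Y$ with the same first $e+1$ letters as $Y$. Then $e\notin F(Y)'$, while $e\in F(Y^*)'$ because $F$ is injective. This contradicts (4). ∎

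## 4. The Join Property

**Lemma 6.** *If $E$ is infinite and $Q_E$ has no computable member, then $P_E$ has the local Join Property.*

*Proof.* List $E$ computably and without repetition as $\eta_0,\eta_1,\dots$. Let $Z$ be noncomputable and let $A\ge_T Z\oplus0'$. Replacing $Z$ by its complement if necessary, assume that $\omega\setminus Z$ is not c.e. Then every c.e. set agrees with $Z$ at some number.

Suppose that $P_E\cap[\tau]\neq\varnothing$, so that $\tau\preceq f(\sigma)$ for some $\sigma$. The computable real $\sigma0^\omega$ has no tail in $Q_E$, so it is an infinite word. Hence some word $\alpha_0$ extends $\sigma$. Fix $\alpha_0$ and a stage $s_0$ at which it is settled.

*Coding.* Given a word $\alpha_n$ settled at $s_n$, consider the c.e. set
$$S_n=\{i:\ \alpha_n\eta_{2i+A(n)}\text{ acts at some stage}\ge s_n\}.$$
Let $i_n$ be the least number at which $S_n$ and $Z$ agree, and put $\alpha_{n+1}=\alpha_n\eta_{2i_n+A(n)}$. Only words act, so no proper prefix of $\alpha_{n+1}$ acts from stage $s_n$ on.

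- If $i_n\notin Z$, then $\alpha_{n+1}$ acts at no stage $\ge s_n$. Put $s_{n+1}=s_n$.
- If $i_n\in Z$, then by (1) it acts at exactly one stage $t\ge s_n$. Put $s_{n+1}=t+1$.

In either case $\alpha_{n+1}$ is settled at $s_{n+1}$. Let $Y=\bigcup_n\alpha_n$ and $B=F(Y)$. Then $B\in P_E\cap[\tau]$.

An index for $S_n$ is computable from $\alpha_n$, $s_n$ and $A(n)$, and from this index $Z\oplus0'$ finds $i_n$. So the recursion is computable in $A$, and $Y\le_T A$. Conversely, $Y$ computes $A$ from the parities of the indices of its letters. By (4) and (3),
$$B'\equiv_T B\oplus0'\equiv_T Y\oplus0'\equiv_T A.$$
In particular, $B\oplus Z\le_T A$.

*Decoding.* We show that $B\oplus Z$ can repeat the recursion. Given $(\alpha_n,s_n)$, compute $f(\alpha_n)=f_{s_n}(\alpha_n)$. No word lies strictly between $\alpha_n$ and $\alpha_{n+1}$, so (2) gives
$$f(\alpha_n)\,\eta_{2i_n+A(n)}\preceq f(\alpha_{n+1})\prec B.$$
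Reading the unique letter that follows $f(\alpha_n)$ in $B$ therefore yields $i_n$, $A(n)$ and $\alpha_{n+1}$. Now ask whether $i_n\in Z$. If not, then $s_{n+1}=s_n$. If so, run the construction from stage $s_n$ until $\alpha_{n+1}$ acts, which gives $s_{n+1}$. Hence $A\le_T B\oplus Z$. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Take a computable tree whose set of paths is $Q$, and let $E$ be the set of minimal strings outside it. Then $E$ is computable and prefix-free, and $Q_E=Q$. Also $E$ is infinite, since otherwise $Q$ would be a nonempty clopen set and would have a computable member. By Lemmas 4, 5 and 6, the class $P=P_E$ is as required. ∎

*Proof of Theorem 1.* For $E=\{0,1\}$ we have $Q_E=\varnothing$. By Lemmas 4 and 5, $Q=P_{\{0,1\}}$ is therefore a special $\Pi^0_1$ class contained in $\mathrm{GL}_1$. Applying Theorem 2 to $Q$ gives a special $\Pi^0_1$ class $P\subseteq\mathrm{GL}_1$ with the local Join Property.

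The last step is as in [1]. Suppose that $P$ had the Pseudojump Inversion Property. Apply it with $A=0'$ and an index $e$ such that $W_e^X=\varnothing$ for all $X$. This gives $B\in P$ with $B\equiv_T0'$. Since $B\in\mathrm{GL}_1$, we get $B'\equiv_T B\oplus0'\equiv_T B$, which is impossible. ∎
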